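\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathrel{E}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Automorphisms of Borel equivalence relations]{Involutions, normal
subgroups, and automorphisms of countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, Secondary 37A20, 20B27}

\keywords{Borel equivalence relation, hyperfinite, compressible, outer
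automorphism, involution}

\begin{abstract} Frisch, Kechris, and Shinko asked whether the group
$\Aut(E)$ of Borel automorphisms of a countable Borel equivalence relation
$E$ is generated by involutions when $E=E_0$, and when $E$ is compressible.
We prove that every automorphism of a hyperfinite relation is a product of
three involutions, and that every countable group is a quotient of $\Aut(E)$
for some compressible $E$. So the first answer is positive and the second is
negative. For the invariantly universal relation, four involutions are
sufficient and three are not. We also find all normal subgroups of
$\Out(E_0)$ and of the group of Borel permutations of $2^\N/E_0$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Connes and Krieger describes the symmetries of the ergodic
hyperfinite equivalence relation with a finite invariant measure: two outer
automorphisms of this relation are conjugate as soon as they have the same
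order \cite{CK}. It follows that the outer automorphism group is simple and
that the whole automorphism group is generated by involutions (see
\cite[p.~46]{Kec10}). All of this holds modulo null sets.

In Borel dynamics no set may be discarded. The hyperfinite Borel equivalence
relations were classified by Dougherty, Jackson, and Kechris \cite{DJK}, and
much is known about the full group $[E]$ of a countable Borel equivalence
relation $E$ on a space $X$ \cite{Mil}, \cite{MR}. Far less is known about
the group $\Aut(E)$ of all Borel automorphisms of $E$ and about
$\Out(E)=\Aut(E)/[E]$. The order is no longer a complete conjugacy
invariant, because an automorphism can act in an arbitrary Borel way on a
smooth part of $X/E$. Frisch, Kechris, and Shinko
\cite[Section 8.A]{FKS} raised the question whether $\Aut(E_0)$ is generated
by involutions, where $E_0$ is eventual equality on $2^\N$. They noted that
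this would follow from the same statement for compressible hyperfinite
relations, and they posed the question for compressible relations in general.
The closest earlier result, reported in the same place, is due to Miller: a
Borel permutation $T$ of $X/E$ is a product of three involutions provided
that the larger relation $E^{\vee T}$, generated by $E$ and $T$, is
hyperfinite.

We answer both questions. If $E$ is hyperfinite, then every element of
$\Aut(E)$ is a product of three involutions (Theorem \ref{Three}), and for
$E_0$ this number cannot be lowered. In particular, Miller's conclusion holds
for hyperfinite $E$ with no assumption on $E^{\vee T}$ (Corollary
\ref{SymThree}). For compressible relations the answer is negative: every
countable group is a quotient of $\Aut(E)$ for some compressible $E$ (Theorem
\ref{Quotient}). Between these two cases lie the relations that are
isomorphic to two copies of themselves. For them four involutions always
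suffice (Theorem \ref{Doubling}), and four are needed for the invariantly
universal relation (Theorem \ref{Four}).

The same methods give a Borel counterpart of the simplicity theorem mentioned
above. The group $\Out(E_0)$ has exactly seven normal subgroups, and the
group of Borel permutations of $2^\N/E_0$ has exactly six (Theorem
\ref{Normal}). As a result, hyperfiniteness can be recognized by counting
normal subgroups (Corollary \ref{Count}). The relation behind Theorem
\ref{Quotient} also solves Problem 3.12(1) of \cite{FKS}: it has an invariant
probability measure, and yet every Borel permutation of its quotient lifts to
an automorphism (Corollary \ref{Outer}).

Several ideas in the proofs come from earlier work. In Section
\ref{SectionDoubling} we multiply a given transformation by an involution so
as to obtain a shift. This is modeled on the use of dilations in the three
conjugates theorems of Anderson \cite{And} and Nunnally \cite{Nun} for
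homeomorphism groups. An invariant measure rules out shifts, and in its
presence we use Ryzhikov's device of spreading several involutions over the
levels of a tower \cite{Ryz}; see also \cite[Lemma 4.11]{BM}, where it is
applied to Cantor minimal systems. Section \ref{SectionRigid} rests on Popa's
cocycle superrigidity theorem \cite{Pop} and on groups constructed by
Minasyan \cite{Min}. Superrigidity was used to compute outer automorphism
groups of measured relations in \cite{Gef}, \cite{Fur}, \cite{PV}, and Popa's
theorem was applied to Borel reductions in \cite{Tho}. What has to be added
in our setting is a reason why a Borel automorphism cannot move the measure
class.

\section{Preliminaries}\label{SectionPrelim}

Throughout, $E$ is a Borel equivalence relation with countable classes on a
standard Borel space $X$, and all sets and maps between such spaces are
Borel. The group $\Aut(E)$ consists of the bijections $T$ of $X$ such that
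$x\E y\Leftrightarrow Tx\E Ty$. The {\it outer support} of $T$ is
$$M(T)=\{x\in X : (x,Tx)\notin E\}.$$
It is invariant under both $E$ and $T$. If $M(T)=\emptyset$, then $T$ is
called {\it inner}. The inner automorphisms form the {\it full group} $[E]$,
and $\Out(E)=\Aut(E)/[E]$. A permutation of $X/E$ is {\it Borel} if its graph
pulls back to a Borel subset of $X^2$. These permutations form a group
$\Sym(X/E)$, which contains $\Out(E)$.

An {\it involution} is an element whose square is the identity; the identity
itself is allowed. An element $T$ is a product of two involutions if and only
if $rTr=T^{-1}$ for some involution $r$. If $X$ is partitioned into countably
many sets invariant under $E$ and $T$, and $T$ is a product of three
involutions on each of them, then the same is true on $X$. We use this
without comment.

By an {\it invariant set} we mean an $E$-invariant set. For invariant sets
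$A$ and $B$, we write $A\cong B$ if $E|A$ and $E|B$ are Borel isomorphic. The
Schr\"oder--Bernstein argument shows that $A\cong B$ whenever each of the two
is isomorphic to an invariant subset of the other. We call $A$ smooth,
hyperfinite, etc., if $E|A$ is so. The symbol $\oplus$ denotes the disjoint
union of relations, $\Delta_Z$ is equality on $Z$, and $I_\N=\N\times\N$.

Recall that $E$ is {\it aperiodic} if its classes are infinite, {\it smooth}
if it has a Borel transversal, and {\it hyperfinite} if it is an increasing
union of Borel equivalence relations with finite classes. We call $E$
{\it compressible} if it has no invariant probability measure; this agrees
with the usual definition by Nadkarni's theorem \cite{Nad}. A {\it reduction}
of $E$ to $F$ is a map $f$ with $x\E y\Leftrightarrow f(x)\mathrel{F}f(y)$.

\begin{theorem}\label{Known}
(1) {\rm\cite{HKL}} If $E$ is not smooth, then there is an injective
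reduction of $E_0$ to $E$.

(2) {\rm\cite{DJK}} Two aperiodic non-smooth hyperfinite relations are
isomorphic if and only if their sets of ergodic invariant probability
measures have the same cardinality.

(3) {\rm\cite[Theorem 1.1]{FKS}} If $E$ is compressible, then
$\Out(E)=\Sym(X/E)$.

(4) {\rm\cite[Section 4]{KST}} A Borel graph of degree at most $d<\infty$ has
a Borel maximal independent set and a Borel coloring with $d+1$ colors.
\end{theorem}

The next statement is the Borel form of Ryzhikov's theorem \cite{Ryz}.

\begin{theorem}[{\cite[Section 382]{Fre}, \cite{Mil}}]\label{Inner}
Every Borel automorphism $h$ of a standard Borel space is a product of three
Borel involutions, each of which preserves every $h$-orbit.
\end{theorem}

Suppose that a relation $R$ preserves a probability measure $\lambda$. We
write $\Aut_\lambda(R)$ and $[R]_\lambda$ for its groups of
measure-preserving automorphisms and inner automorphisms modulo null sets,
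and $\Out_\lambda(R)$ for their quotient. Both $\Aut_\lambda(R)$ and
$[R]_\lambda$ carry Polish group topologies, whose Borel structures are
inherited from the group of all $\lambda$-preserving transformations. The
inclusion $[R]_\lambda\to\Aut_\lambda(R)$ and the conjugation action of
$\Aut_\lambda(R)$ on $[R]_\lambda$ are continuous; see \cite{Kec10}.

\begin{theorem}[\cite{CK}]\label{ConnesKrieger} Let $R$ be a hyperfinite
relation with a non-atomic ergodic invariant probability measure $\lambda$.
Then any two elements of $\Out_\lambda(R)$ of the same order, finite or
infinite, are conjugate.
\end{theorem}

\begin{remark}\label{Coordinates} Let a countable group $D$ act freely on
$\N$, and hence on $2^\N$ by permuting coordinates. This action preserves
$E_0$ and its unique invariant measure $\lambda$. If $\gamma\neq 1$, then
there are infinitely many disjoint pairs $\{n,\gamma n\}$, so
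$(x,\gamma x)\notin E_0$ for almost every $x$. Thus $D$ embeds in
$\Out_\lambda(E_0)$.

Take for $D$ a simple group with elements of all orders, for instance
$PSL_2(\overline{\mathbb Q})$. By Theorem \ref{ConnesKrieger}, it meets every
conjugacy class of $\Out_\lambda(E_0)$. This gives the known fact that
$\Out_\lambda(E_0)$ is simple.
\end{remark}

\section{Doubling relations}\label{SectionDoubling}

This section deals with relations that are isomorphic to two copies of
themselves. Hyperfiniteness plays no role here. The main step is Lemma
\ref{MakeShift}, in which shifts take the place of the dilations of
\cite{And} and \cite{Nun}.

\begin{definition} A relation $E$ on $X\neq\emptyset$ is {\it doubling} if it
is isomorphic to $E\oplus E$. For such a relation:

(1) an invariant set $A$ is {\it large} if $A\cong X$;

(2) $g\in\Aut(E)$ is a {\it shift} if $X=\bigsqcup_{n\in\Z}g^nW$ for a large
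set $W$;

(3) an involution $b\in\Aut(E)$ is a {\it flip} if $X=A\sqcup bA$ for a large
set $A$.

\noindent We say that $T$ {\it displaces} a set $A$ if $TA\cap A=\emptyset$.
\end{definition}

In the rest of this section, $E$ is doubling. Every invariant set is
isomorphic to an invariant subset of any given large set. By the
Schr\"oder--Bernstein argument, an invariant set that contains a large set is
large. A large set can be partitioned into infinitely many large sets: halve
it repeatedly and add the remainder to the first piece.

\begin{lemma}\label{Shifts} All shifts are conjugate in $\Aut(E)$, and so are
all flips. If $g$ is a shift, then $g^2$ is a shift and $g$ is a product of
two involutions.
\end{lemma}

{\it Proof.} Let $g,g'$ be shifts with corresponding sets $W,W'$, and let
$\varphi:W\to W'$ be an isomorphism. The map $g^nx\mapsto (g')^n\varphi(x)$,
$x\in W$, conjugates $g$ to $g'$. It belongs to $\Aut(E)$ because the sets
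$g^nW$ are invariant. Flips are treated in the same way. The set $W\cup gW$
shows that $g^2$ is a shift. Finally, the involution $r(g^nx)=g^{-n}x$,
$x\in W$, belongs to $\Aut(E)$ and satisfies $rgr=g^{-1}$. \hfill$\square$

\begin{lemma}\label{MakeShift} If $T\in\Aut(E)$ displaces a large set, then
there is a flip $b$ such that $Tb$ is a shift.
\end{lemma}

{\it Proof.} Split the displaced set into two large sets $A$ and $A'$. Put
$$B=X\setminus A,\qquad L_0=B\setminus(TA\cup T^{-1}A).$$
Both sets contain $A'$ and are therefore large. Note that
$TA\cup T^{-1}A\subseteq B$. Partition $A$ into large sets $A_1,A_2,\ldots$.
Define $\ell:B\to\N$ by setting $\ell=0$ on $L_0$ and
$$\ell(x)=\max\{n : x\in TA_n\cup T^{-1}A_n\}$$
elsewhere; the maximum is taken over at most two numbers. The sets
$L_n=\ell^{-1}(n)$ are invariant.

For each $n\geq 1$, map $L_n$ isomorphically onto an invariant subset of
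$A_{n+1}$. The part of $A$ not covered by these images contains $A_1$, so it
is large, and we map $L_0$ isomorphically onto it. Together these maps give
an isomorphism $\beta:B\to A$ with $\beta(L_n)\subseteq\bigcup_{k>n}A_k$ for
all $n\geq 0$. Hence
\begin{equation}\label{Increase}
\ell(T\beta x)>\ell(x)\quad\mbox{and}\quad\ell(T^{-1}\beta x)>\ell(x)
\qquad\mbox{for all }x\in B.
\end{equation}

Let $b$ be the flip equal to $\beta$ on $B$ and to $\beta^{-1}$ on $A$, and
put $g=Tb$. On $B$ we have $g=T\beta$, so $gB=TA\subseteq B$, and
(\ref{Increase}) gives $\bigcap_{n\geq 0}g^nB=\emptyset$. On $A$ we have
$g^{-1}=\beta T^{-1}$, so $g^{-n}A=\beta(T^{-1}\beta)^nB$. By
(\ref{Increase}) again, $\bigcap_{n\geq 0}g^{-n}A=\emptyset$, that is,
$\bigcup_{n\geq 0}g^{-n}B=X$. It follows that the $g$-translates of
$W=B\setminus gB$ partition $X$. The set $W$ is large because it contains
$L_0$. \hfill$\square$

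\begin{lemma}\label{MakeDisplace} For every $T\in\Aut(E)$ there is an
involution $c\in\Aut(E)$ such that

(1) $Tc$ displaces a large set;

(2) $c$ is a product of two automorphisms, each of which displaces a large
set.
\end{lemma}

{\it Proof.} Let $A$ be a large set with large complement, put
$B=T^{-1}(X\setminus A)$, and fix an isomorphism $\varphi:A\to B$. Starting
from $x\in A\setminus B$, apply $\varphi$ for as long as the point remains in
$A$. The paths obtained from different points are disjoint and have no
repetitions, since $\varphi$ is injective and its range misses
$A\setminus B$. Write $A\setminus B=D\sqcup P$, where $D$ consists of the
points whose paths leave $A$. Both $D$ and $P$ are invariant. For $x\in D$,
let $\psi(x)\in B\setminus A$ be the last point of the path. Then $\psi$ is
an isomorphism of $D$ onto an invariant set. Let $c$ be equal to $\psi$ on
$D$, to $\psi^{-1}$ on $\psi D$, and to the identity elsewhere.

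The map equal to $\varphi$ on $\bigsqcup_{n\geq 0}\varphi^nP$ and to the
identity on the rest of $A$ is an isomorphism of $A$ onto
$A\setminus P=(A\cap B)\cup D$. So this set is large. It is mapped into $B$
by $c$, and hence into $X\setminus A$ by $Tc$. This proves (1).

Split $A$ into large sets $A_1,A_2$, and take an involution $e\in\Aut(E)$
that exchanges them. Since $ceA_1=cA_2\subseteq A_2\cup(X\setminus A)$, both
$ce$ and $e$ displace $A_1$. As $c=(ce)e$, we get (2). \hfill$\square$

\begin{theorem}\label{Doubling} Let $E$ be a doubling relation and
$T\in\Aut(E)$.

(1) $T$ is a product of four involutions from $\Aut(E)$.

(2) If $T$ displaces a large set, then $T$ is a product of three involutions,
and the normal closure of $T$ is $\Aut(E)$.
\end{theorem}

{\it Proof.} If $T$ displaces a large set, then $T=gb$ for a shift $g$ and a
flip $b$ by Lemma \ref{MakeShift}. So $T$ is a product of three involutions
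by Lemma \ref{Shifts}. Together with Lemma \ref{MakeDisplace}(1), this gives
(1).

The normal closure $N$ of $T=gb$ contains the shift $g^2=T(bTb)$, and
therefore all shifts. Then it contains $b=T^{-1}g$, and therefore all flips.
By Lemma \ref{MakeShift}, $N$ contains every automorphism that displaces a
large set. These generate $\Aut(E)$ by Lemma \ref{MakeDisplace}.
\hfill$\square$

\section{Hyperfinite relations}\label{SectionHyperfinite}

We now prove that three involutions suffice for every hyperfinite relation.
Smooth and compressible relations come first. After that we treat the
automorphisms that fix every invariant measure, and then the general case.

\begin{lemma}\label{Cycle} Let $T\in\Aut(E)$ and
$X=W\sqcup TW\sqcup\ldots\sqcup T^{n-1}W$, where $W$ is invariant. If $T^n|W$
is a product of three involutions from $\Aut(E|W)$, then $T$ is a product of
three involutions from $\Aut(E)$.
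\end{lemma}

{\it Proof.} Write $T^n|W=std$, extend $d$ by the identity outside $W$, and
put $U=Td$. Then $U^n|W=st$. Since $t(st)=(st)^{-1}t$, the formula
$$r(U^jx)=U^{-j}tx,\qquad x\in W,\ j\in\Z,$$
is consistent. It defines an involution $r\in\Aut(E)$ with $rUr=U^{-1}$.
Hence $T=Ud$ is a product of three involutions. \hfill$\square$

\medskip
The fusion argument in the next proof is of a standard kind; compare
\cite{Con}.

\begin{lemma}\label{Displace} Suppose that $E$ has infinitely many classes
and is either smooth with all classes of the same cardinality, or
compressible and hyperfinite. Then $E$ is doubling, and every $T\in\Aut(E)$
with $M(T)=X$ displaces a large set.
\end{lemma}

{\it Proof.} Assume first that $E$ is smooth. Then $X/E$ is an infinite
standard Borel space, and invariant sets are isomorphic whenever they contain
equally many classes. So $E$ is doubling. The automorphism of $X/E$ induced
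by $T$ has no fixed points. By Theorem \ref{Known}(4), $X$ is a union of
three invariant sets displaced by $T$, and one of them is large.

Now let $E$ be non-smooth, compressible, and hyperfinite. By Theorem
\ref{Known}(2), $E$ is doubling and every non-smooth invariant set is large.
Take an injective reduction $\varphi$ of $E_0$ to $E$, and put
$$K=\{(x,y)\in 2^\N\times 2^\N : T\varphi(x)\E\varphi(y)\}.$$
This set is disjoint from $E_0$ because $M(T)=X$. It has countable sections,
so it is meager. Choose symmetric dense open sets
$U_0\supseteq U_1\supseteq\ldots$ in $2^\N\times 2^\N$ whose intersection
misses $K$.

Write $[w]$ for the cylinder of a binary word $w$. We choose recursively
distinct words $u_n^0,u_n^1$ of equal length such that
$$[wu_n^0]\times[w'u_n^1]\subseteq U_n$$
for all words $w,w'$ of length $|u_0^0|+\ldots+|u_{n-1}^0|$. This is possible
since there are finitely many pairs $(w,w')$, and each can be dealt with by
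extending $u_n^0$ and $u_n^1$. The map
$\psi(x)=u_0^{x_0}u_1^{x_1}\ldots$ is an injective reduction of $E_0$ to
itself. If $(x,y)\notin E_0$, then $(\psi(x),\psi(y))\in U_n$ for infinitely
many $n$, and hence for all $n$. Thus no pair of points of $\psi(2^\N)$
belongs to $K$. The $E$-saturation of $\varphi\psi(2^\N)$ is therefore a
non-smooth invariant set displaced by $T$. \hfill$\square$

\begin{proposition}\label{Compressible} If $E$ is smooth, or compressible and
hyperfinite, then every $T\in\Aut(E)$ is a product of three involutions.
\end{proposition}

{\it Proof.} Outside $M(T)$, use Theorem \ref{Inner}. Partition $M(T)$
according to the cardinality of the classes. On a piece with infinitely many
classes, apply Lemma \ref{Displace} and Theorem \ref{Doubling}(2). A piece
with finitely many classes splits into cycles of classes. The return map to a
single class is inner, so Theorem \ref{Inner} and Lemma \ref{Cycle} apply.
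\hfill$\square$

\medskip
We need the tower device of \cite{Ryz} and \cite[Lemma 4.11]{BM} in the
following form.

\begin{lemma}\label{Spread} Let $T\in\Aut(E)$, and let $C$ be a set such that
$C$, $TC$, $T^2C$ are pairwise disjoint. If $h\in[E]$ is the identity outside
$C$, then $Th$ is conjugate in $\Aut(E)$ to $Td$ for some involution
$d\in[E]$.
\end{lemma}

{\it Proof.} By Theorem \ref{Inner}, $h=h_2h_1h_0$, where the $h_i$ are inner
involutions equal to the identity outside $C$. Write $f^{(k)}=T^kfT^{-k}$.
The three factors of $d=h_0h_1^{(1)}h_2^{(2)}$ have disjoint supports, so $d$
is an inner involution. Let $\sim$ denote conjugacy. For any automorphisms
$f$ and $g$, we have $Tfg\sim gTf=Tg^{(-1)}f$. Therefore
$$Td\sim Th_2^{(1)}h_0h_1^{(1)}=Th_0(h_2h_1)^{(1)}\sim Th_2h_1h_0=Th,$$
as required. \hfill$\square$

\medskip
Suppose now that $E$ is aperiodic, hyperfinite, and not compressible. Put
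$\Omega=2^\N\times 2^\N$ and $R_0=E_0\times E_0$, and let $\lambda$ be the
unique $R_0$-invariant probability measure. By Theorem \ref{Known}(2), we may
assume that
\begin{equation}\label{Model}
X=Z\times\Omega,\qquad E=\Delta_Z\times R_0
\end{equation}
for a non-empty standard Borel space $Z$. The ergodic invariant measures are
then $\mu_z=\delta_z\times\lambda$, $z\in Z$. Call a set {\it negligible} if
it is null for every $\mu_z$. In the rest of this section, ``a.e.'' means
``outside a negligible set''. The negligible sets form a $\sigma$-ideal
preserved by $\Aut(E)$ and by $E$-saturation. By the ergodic decomposition
theorem, an invariant negligible set is compressible.

\begin{lemma}\label{Compare} If $\mu_z(A)=\mu_z(B)$ for all $z\in Z$, then,
after negligible sets are removed from $A$ and $B$, there is a bijection
$A\to B$ whose graph lies in $E$. The same holds for $\Delta_Z\times E_0$.
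\end{lemma}

{\it Proof.} Let $\{\gamma_n\}$ be a countable group that generates $E$. Put
$$A_n=\Big(A\setminus\bigcup_{m<n}A_m\Big)\cap
\gamma_n^{-1}\Big(B\setminus\bigcup_{m<n}\gamma_mA_m\Big)$$
and map $A_n$ into $B$ by $\gamma_n$. No class meets both of the unmatched
parts of $A$ and $B$. For each $z$, one of these parts is $\mu_z$-null by
ergodicity. They have equal measures, so both are null. \hfill$\square$

\begin{proposition}\label{Fixed} Let $E$ be aperiodic and hyperfinite. If
$T\in\Aut(E)$ preserves every ergodic $E$-invariant probability measure, then
$T$ is a product of three involutions.
\end{proposition}

{\it Proof.} By Proposition \ref{Compressible}, we may assume
(\ref{Model}). Let $\G$ be the group of bijections between conegligible sets
that preserve $E$ and every $\mu_z$, taken up to equality a.e. Given
countably many elements of $\G$ and countably many statements that hold a.e.,
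there is a conegligible invariant set on which all these elements are
automorphisms and all these statements hold everywhere. Proposition
\ref{Compressible} applies to its complement. So it is enough to write $T$ as
a product of three involutions in $\G$.

\medskip
(1) {\it The outer class.} On the fiber over $z$, the map $T$ induces an
element $\theta_z\in\Aut_\lambda(R_0)$. Both $\theta_z$ and its order in
$\Out_\lambda(R_0)$ are Borel functions of $z$. After partitioning $Z$, we
may assume that this order is a constant $p\in\{1,2,\ldots,\infty\}$.

Let $D=\langle s,t\mid s^2,t^2,(st)^p\rangle$, the last relator being omitted
if $p=\infty$. Let $D$ act on the first factor of $\Omega$ as in Remark
\ref{Coordinates}, and trivially on the second factor and on $Z$. Then $S=st$
has order $p$ in $\Out_\lambda(R_0)$.

The Polish group $[R_0]_\lambda\rtimes\Aut_\lambda(R_0)$ acts continuously on
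$\Aut_\lambda(R_0)$ by $(u,\psi)\cdot\theta=u\psi\theta\psi^{-1}$. By Theorem
\ref{ConnesKrieger}, every $\theta_z$ lies in the orbit of $S$. The left
cosets of the stabilizer of $S$ have a Borel transversal, which the orbit map
sends Borel isomorphically onto this orbit
\cite[12.17 and 15.2]{Kec95}. Hence there is a Borel map
$z\mapsto(u_z,\psi_z)$ such that $\theta_z=u_z\psi_zS\psi_z^{-1}$.

The maps $(z,\omega)\mapsto\psi_z^{\pm1}(\omega)$ have jointly Borel
versions. Indeed, each binary coordinate of $\psi_z^{\pm1}$ is the almost
sure limit of its averages over cylinders, and these averages are Borel in
$(z,\omega)$. So $\Psi(z,\omega)=(z,\psi_z\omega)$ defines an element of
$\G$. Replacing $T$ by $\Psi^{-1}T\Psi$, we may assume that
\begin{equation}\label{SameClass}
Tx\E Sx\quad\mbox{a.e.}
\end{equation}

\medskip
(2) {\it Towers for $T$.} For each $n$, the set of points of least $T$-period
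$n$ is a $T$-tower of height $n$. We call these towers {\it periodic}. In the
aperiodic part of $T$, use Theorem \ref{Known}(4) to choose a maximal set $A$
such that $A$, $TA$, $T^2A$ are pairwise disjoint. Every infinite orbit
returns to $A$, in both directions, with gaps $3$, $4$, or $5$. This gives
three more towers, whose top levels together make up $T^{-1}A$. Discarding
the negligible towers, we get a countable decomposition
$$X=\bigsqcup_j\bigsqcup_{0\leq k<n_j}T^kA_j\quad\mbox{a.e.}$$
If the $j$-th tower is periodic, then $S^{n_j}x\E x$ on a non-negligible set
by (\ref{SameClass}). In this case $S^{n_j}=\id$ by Remark
\ref{Coordinates}.

\medskip
(3) {\it A product of two involutions with the same towers.} Let
$Y=Z\times 2^\N$, where $2^\N$ is the second factor of $\Omega$. The
functions $z\mapsto\mu_z(A_j)$ are Borel and $\sum_jn_j\mu_z(A_j)=1$. Using
binary expansions, cut each fiber of $Y$ into consecutive intervals. This
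gives, a.e., a partition of $Y$ into sets $B_{j,k}$, $0\leq k<n_j$, such that
$B_{j,k}$ has measure $\mu_z(A_j)$ in the fiber over $z$.

By Lemma \ref{Compare}, there is an inner automorphism $\sigma$ of
$\Delta_Z\times E_0$, defined a.e., that permutes
$B_{j,0},\ldots,B_{j,n_j-1}$ cyclically and satisfies $\sigma^{n_j}=\id$ on
these sets. It is conjugated to its inverse by the inner involution
$\sigma^ky\mapsto\sigma^{-k}y$, $y\in\bigcup_jB_{j,0}$. So
$\sigma=\sigma_1\sigma_2$ for inner involutions $\sigma_1,\sigma_2$. Let them
act on $X$, trivially on the first factor of $\Omega$. They commute with $s$
and $t$, and therefore
$$U=S\sigma=(s\sigma_1)(t\sigma_2)$$
is a product of two involutions in $\G$. By (\ref{SameClass}), $Ux\E Tx$ a.e.
Let $B_j\subseteq X$ be the preimage of $B_{j,0}$. Then
$$X=\bigsqcup_j\bigsqcup_{0\leq k<n_j}U^kB_j\quad\mbox{a.e.},\qquad
\mu_z(B_j)=\mu_z(A_j)\ \mbox{ for all }z.$$
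If the $j$-th tower of $T$ is periodic, then $U^{n_j}=\id$ on $B_j$.

\medskip
(4) {\it Matching the towers.} Lemma \ref{Compare} provides bijections
$v_j:A_j\to B_j$, defined a.e., with graphs in $E$. Put
$$v(T^kx)=U^kv_j(x),\qquad x\in A_j,\ 0\leq k<n_j.$$
Since $T^kx\E U^kx\E U^kv_j(x)$, the map $v$ is inner. By construction,
$v^{-1}Uv$ agrees with $T$ on the periodic towers and on all levels other
than the top ones. So $h=T^{-1}v^{-1}Uv$ is inner and is the identity a.e.\
outside $C=T^{-1}A$. By Lemma \ref{Spread}, there is an involution $d$ such
that $Td$ is conjugate in $\G$ to $Th=v^{-1}Uv$. Thus $Td$ is a product of
two involutions, and $T$ is a product of three. \hfill$\square$

\begin{theorem}\label{Three} If $E$ is a hyperfinite Borel equivalence
relation, then every $T\in\Aut(E)$ is a product of three involutions from
$\Aut(E)$.
\end{theorem}

{\it Proof.} The union of the finite classes is smooth and $T$-invariant. By
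Proposition \ref{Compressible}, we may therefore assume (\ref{Model}). The
map $T$ permutes the ergodic invariant measures, so $T_*\mu_z=\mu_{\tau z}$
for a Borel automorphism $\tau$ of $Z$. There is a conegligible set $X'$,
invariant under $E$ and $T$, on which $T$ sends points over $z$ to points
over $\tau z$. On $X\setminus X'$ we use Proposition \ref{Compressible}. For
$Z'\subseteq Z$, put $X(Z')=X'\cap(Z'\times\Omega)$. The ergodic invariant
measures on this set are the $\mu_z$ with $z\in Z'$.

Let $Z_0$ be the set of fixed points of $\tau$, and let
$Z_1=Z\setminus Z_0$. Proposition \ref{Fixed} applies to $X(Z_0)$. If $Z_1$
is finite, split it into $\tau$-cycles. For $z$ in a cycle of length $n$,
apply Proposition \ref{Fixed} to $T^n|X(\{z\})$, and then use Lemma
\ref{Cycle}.

Suppose that $Z_1$ is infinite. By Theorem \ref{Known}(4), $\tau$ displaces a
set $Z'\subseteq Z_1$ of the same cardinality as $Z_1$. By Theorem
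\ref{Known}(2), the relation $E|X(Z_1)$ is doubling and $X(Z')$ is large for
it. Since $T$ displaces $X(Z')$, Theorem \ref{Doubling}(2) finishes the
proof. \hfill$\square$

\begin{corollary}\label{SymThree} If $E$ is hyperfinite, then every Borel
permutation of $X/E$ is a product of three Borel involutions.
\end{corollary}

{\it Proof.} The relation $E\times I_\N$ is hyperfinite and compressible, and
it has the same quotient as $E$. Apply Theorems \ref{Known}(3) and
\ref{Three}. \hfill$\square$

\begin{remark} Two involutions are not enough in $\Aut(E_0)$. There is an
ergodic transformation that is not isomorphic to its inverse \cite{Anz}, and
by Dye's theorem \cite{Dye} it is isomorphic, modulo null sets, to some
$T\in[E_0]$. Every element of $\Aut(E_0)$ preserves the unique invariant
measure, so $T$ is not conjugate to $T^{-1}$ in this group.
\end{remark}

\section{Normal subgroups}\label{SectionNormal}

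Here we show that the normal subgroups of $\Out(E_0)$ and $\Sym(2^\N/E_0)$
are determined by the size of outer supports, apart from the sign of a
finitary permutation.

Let $E$ be aperiodic with infinitely many classes. The set $M(T)$ depends
only on the image of $T$ in $\Out(E)$, and
$$M(ST)\subseteq M(S)\cup M(T),\quad M(T^{-1})=M(T),\quad
M(STS^{-1})=SM(T).$$
Let $\mathrm{Fin}$, $\mathrm{Ctbl}$, $\mathrm{Sm}$, and $\mathrm{Comp}$
consist of the elements of $\Out(E)$ whose outer support, respectively, has
finitely many classes, has countably many classes, is smooth, and is
compressible. The group $\mathrm{Fin}$ is the finitary symmetric group of
$X/E$; let $\mathrm{Alt}$ be its alternating subgroup. We obtain a chain of
normal subgroups
\begin{equation}\label{Chain}
1\subseteq\mathrm{Alt}\subseteq\mathrm{Fin}\subseteq\mathrm{Ctbl}
\subseteq\mathrm{Sm}\subseteq\mathrm{Comp}\subseteq\Out(E).
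\end{equation}

\begin{lemma}\label{Closure} Suppose in addition that $E$ is hyperfinite.
Then the normal closure in $\Out(E)$ of an element of $\mathrm{Comp}$ is the
least term of (\ref{Chain}) that contains it.
\end{lemma}

{\it Proof.} For elements of $\mathrm{Fin}$, this holds because
$\mathrm{Alt}$ is the only non-trivial proper normal subgroup of an infinite
finitary symmetric group.

Say that a compressible invariant set with infinitely many classes has type
$1$ if it has countably many classes, type $2$ if it is smooth and has
uncountably many classes, and type $3$ if it is not smooth. Sets of the same
type are isomorphic. Let $M(T)$ have type $i$, and let $h\in\Aut(E)$ be such
that $M(h)$ has finitely many classes or has type at most $i$. The set
$Y=M(T)\cup M(h)$ has type $i$ and is invariant under $T$ and $h$.

By Lemma \ref{Displace}, $E|Y$ is doubling and $T$ displaces an invariant set
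$A\subseteq M(T)$ with $A\cong M(T)\cong Y$. By Theorem \ref{Doubling}(2),
$h|Y$ is a product of conjugates of $T^{\pm1}|Y$ in $\Aut(E|Y)$. Extend the
conjugating maps by the identity. Since $T$ and $h$ are inner outside $Y$,
the same equality holds in $\Out(E)$. \hfill$\square$

\begin{theorem}\label{Normal}
(1) The group $\Sym(2^\N/E_0)=\Out(E_0\times I_\N)$ has exactly six normal
subgroups: $1$, $\mathrm{Alt}$, $\mathrm{Fin}$, $\mathrm{Ctbl}$,
$\mathrm{Sm}$, and the whole group.

(2) The group $\Out(E_0)$ has exactly seven normal subgroups, namely the
terms of (\ref{Chain}).
\end{theorem}

{\it Proof.} Let $E$ be $E_0\times I_\N$ or $E_0$. For every compressible
hyperfinite relation $F$, Theorem \ref{Known}(2) gives
$E\cong E\oplus F\oplus F$. Exchanging the two copies of $F$, for suitable
$F$, we see that the first five inclusions in (\ref{Chain}) are strict. For
$E=E_0\times I_\N$ we have $\mathrm{Comp}=\Out(E)$, so (1) follows from Lemma
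\ref{Closure}.

Let $E=E_0$, with invariant measure $\lambda$. An invariant set is
compressible exactly when it is null. Every element of $\Aut_\lambda(E_0)$ is
an automorphism on some conull invariant set and can be extended by the
identity. Hence
$$\Out(E_0)/\mathrm{Comp}\cong\Out_\lambda(E_0),$$
and this group is non-trivial and simple by Remark \ref{Coordinates}. In view
of Lemma \ref{Closure}, it remains to show that the normal closure of any $T$
with $\lambda(M(T))=1$ contains $\mathrm{Comp}$.

By Theorem \ref{Known}(2), $E_0|M(T)\cong E_0\oplus(E_0\times I_\N)$. So
$M(T)$ contains a null non-smooth invariant set, and we may enlarge this set
to be $T$-invariant. By Lemma \ref{Displace}, $T$ displaces a null non-smooth
invariant set $A$. Since $E_0|A$ is doubling, there is $h\in\Aut(E_0)$ with
$M(h)=A$. The commutator $hTh^{-1}T^{-1}$ has outer support $A\cup TA$. By
Lemma \ref{Closure}, its normal closure is $\mathrm{Comp}$. \hfill$\square$

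\begin{corollary}\label{Count} A compressible relation $E$ is hyperfinite if
and only if the group $\Out(E\oplus E)$ has at most six normal subgroups.
\end{corollary}

{\it Proof.} If $E$ is hyperfinite, then either the group is a finite
symmetric group, or Lemma \ref{Closure} applies to all of its elements.

Suppose that $E$ is not hyperfinite. The saturation of a copy of $E_0$ in $E$
is hyperfinite \cite{DJK}, so it is an invariant copy of $E_0\times I_\N$.
Automorphisms supported on this copy show that the first five terms of
(\ref{Chain}) for $E\oplus E$ are distinct. They also show that these terms
are properly contained in the normal subgroup of elements with hyperfinite
outer support. The latter subgroup does not contain the exchange of the two
copies of $E$, so there are at least seven normal subgroups. \hfill$\square$

\section{Countable quotients}\label{SectionRigid}

In this last section we construct compressible relations whose automorphism
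groups are not generated by involutions. The same relations show that the
number four in Theorem \ref{Doubling} is optimal. We use two published
results.

\begin{theorem}[{\cite[Theorem 1.5 and Corollary 1.6]{Min}}]\label{Minasyan}
For every countable group $\Lambda$, there is a countably infinite
torsion-free simple group $\Gamma$ with property (T) such that
$\Out(\Gamma)\cong\Lambda$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 0.2]{Pop}}]\label{Popa} Let $\Gamma$ be a
countably infinite group with property (T), acting by shifts on
$[0,1]^\Gamma$ with the product Lebesgue measure $\mu$. Then every measurable
cocycle of this action with values in a countable group is cohomologous to a
homomorphism.
\end{theorem}

Fix $\Lambda$, and let $\Gamma$ and $\mu$ be as in these theorems. From now
on, ``a.e.'' refers to $\mu$. Each $\alpha\in\Aut(\Gamma)$ gives a
$\mu$-preserving homeomorphism $\widehat\alpha(y)=y\circ\alpha^{-1}$ of
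$[0,1]^\Gamma$, and
$\widehat\alpha(\gamma y)=\alpha(\gamma)\widehat\alpha(y)$. Let $Y$ be the
set of all $y\in[0,1]^\Gamma$ such that
$$\frac1n\sum_{k=0}^{n-1}\phi(\gamma^ky)\longrightarrow\int\phi\,d\mu$$
for every continuous function $\phi$ and every $\gamma\neq 1$. Each
$\gamma\neq 1$ has infinite order and so acts ergodically. Hence $Y$ is a
conull Borel set. It is invariant under $\Gamma$ and under every
$\widehat\alpha$, and $\Gamma$ acts freely on it. Integrating the averages,
we see that
\begin{equation}\label{Unique}
\mbox{for each }\gamma\neq 1,\mbox{ the only $\gamma$-invariant probability
measure on $Y$ is }\mu.
\end{equation}

Let $R$ be the orbit relation of $\Gamma$ on $Y$. By an {\it a.e.\ reduction}
of $R$ to a relation $F$, we mean a reduction of $R|Y'$ to $F$, where $Y'$ is
a conull $R$-invariant set. We write $f\approx f'$ if
$f(y)\mathrel{F}f'(y)$ a.e. Let $H$ be the set of $\approx$-classes of a.e.\
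reductions of $R$ to $R$. These maps are not assumed to be non-singular.

\begin{lemma}\label{Straighten} Let $f$ be an a.e.\ reduction of $R$ to $R$.

(1) There are $\widetilde f\approx f$ and an injective homomorphism
$\rho:\Gamma\to\Gamma$ such that $\widetilde f_*\mu=\mu$ and
$\widetilde f(\gamma y)=\rho(\gamma)\widetilde f(y)$ a.e.

(2) The $\approx$-class of $f$ determines $\rho$ up to conjugation by an
element of $\Gamma$.
\end{lemma}

{\it Proof.} (1) Since the action is free, the equation
$f(\gamma y)=c(\gamma,y)f(y)$ defines a cocycle $c$. By Theorem \ref{Popa},
$c(\gamma,y)=w(\gamma y)^{-1}\rho(\gamma)w(y)$ a.e.\ for a map
$w:Y\to\Gamma$ and a homomorphism $\rho$. Then $\widetilde f(y)=w(y)f(y)$ is
equivariant as required. If $\rho$ were trivial, then $\widetilde f$ would be
a.e.\ constant by ergodicity, which is impossible for a reduction. So $\rho$
is injective, because $\Gamma$ is simple. The measure $\widetilde f_*\mu$ is
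$\rho(\Gamma)$-invariant and is carried by $Y$. By (\ref{Unique}), it equals
$\mu$.

(2) Let $(\widetilde f_1,\rho_1)$ and $(\widetilde f_2,\rho_2)$ be two such
pairs, and write $\widetilde f_2(y)=w(y)\widetilde f_1(y)$. Then
$w(\gamma y)=\rho_2(\gamma)w(y)\rho_1(\gamma)^{-1}$ a.e. The set
$\{(y,y') : w(y)=w(y')\}$ has positive measure and is invariant, modulo null
sets, under the diagonal action. This action is ergodic. So $w$ is a.e.\
constant, and its value conjugates $\rho_1$ to $\rho_2$. \hfill$\square$

\begin{lemma}\label{Degree} The set $H$ is a group under composition, and
$f\mapsto\rho$ induces a surjective homomorphism $\deg:H\to\Out(\Gamma)$.
\end{lemma}

{\it Proof.} By Lemma \ref{Straighten}(1), the preimage under $f$ of a conull
invariant set is conull. So composition is well defined on $H$. The
saturation $Y'$ of the range of $f$ is Borel by the Lusin--Novikov theorem,
and it is conull because $\widetilde f_*\mu=\mu$. The Lusin--Novikov theorem
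also gives a map $f'$ from $Y'$ to the domain of $f$ such that
$f(f'(y))\mathrel{R}y$. Then $f'$ is an a.e.\ reduction and
$ff'\approx f'f\approx\id$. Thus $H$ is a group.

By Lemma \ref{Straighten}(2), the assignment $f\mapsto\rho$ is multiplicative
up to inner automorphisms. In particular, if $\rho'$ corresponds to $f'$,
then $\rho\rho'$ and $\rho'\rho$ are inner, so $\rho\in\Aut(\Gamma)$.
Finally, $\deg(\widehat\alpha)$ is the class of $\alpha$. \hfill$\square$

\begin{theorem}\label{Quotient} For every countable group $\Lambda$, there is
a compressible countable Borel equivalence relation $E$ such that $\Lambda$
is a quotient of $\Out(E)$. In particular, there is a compressible $E$ for
which neither $\Aut(E)$ nor $\Out(E)$ is generated by elements of finite
order.
\end{theorem}

{\it Proof.} The relation $E=R\times I_\N$ is compressible. For
$T\in\Aut(E)$, the first coordinate of $T(y,0)$ is a reduction of $R$ to $R$.
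This defines a homomorphism $\Out(E)\to H$, which sends
$\widehat\alpha\times\id$ to $\widehat\alpha$. Its composition with $\deg$
maps onto $\Out(\Gamma)\cong\Lambda$. For the last assertion, take
$\Lambda=\Z$. \hfill$\square$

\medskip
In \cite{FKS}, an aperiodic relation is called {\it outer} if every Borel
permutation of its quotient is induced by an automorphism. Problem 3.12(1) of
that paper asks whether a non-compressible relation can be outer, and its
authors suggest looking for an example among free measure-preserving actions.

\begin{corollary}\label{Outer} The relation $R$ is outer and is not
compressible.
\end{corollary}

{\it Proof.} The measure $\mu$ is $R$-invariant. Let $\pi\in\Sym(Y/R)$, and
let $f,f'$ be reductions that induce $\pi,\pi^{-1}$. By the proof of Lemma
\ref{Straighten}(2), each of the maps $\widetilde f\,\widetilde{f'}$ and
$\widetilde{f'}\,\widetilde f$ agrees a.e.\ with an element of $\Gamma$. So
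$\widetilde f$ is an invertible measure-preserving transformation that
normalizes $\Gamma$. Hence there is a conull invariant set $Y'$ on which
$\widetilde f$ is an automorphism of $R|Y'$ inducing $\pi$. The permutation
$\pi$ preserves the quotient of $Y\setminus Y'$, and this set is compressible
by (\ref{Unique}). There $\pi$ lifts by Theorem \ref{Known}(3).
\hfill$\square$

\medskip
Let $E_\infty$ be the {\it invariantly universal} relation: every countable
Borel equivalence relation is isomorphic to the restriction of $E_\infty$ to
an invariant set \cite{DJK}. By the Schr\"oder--Bernstein argument,
$E_\infty\cong E\oplus E_\infty$ for every $E$. In particular, $E_\infty$ and
the compressible relation $E_\infty\times I_\N$ are doubling.

\begin{theorem}\label{Four} Let $F$ be $E_\infty$ or $E_\infty\times I_\N$.
Then every element of $\Aut(F)$ is a product of four involutions, and some
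element is not a product of three.
\end{theorem}

{\it Proof.} The first assertion follows from Theorem \ref{Doubling}(1). For
the second, take $\Lambda=\Z$ and $\alpha\in\Aut(\Gamma)$ with
$\deg(\widehat\alpha)=1$. The relation $F'=(R\times I_\N)\oplus F$ is
isomorphic to $F$. Let $T\in\Aut(F')$ be equal to $\widehat\alpha\times\id$
on the first summand and to the identity on the second.

Let $P$ be the set of $\approx$-classes of a.e.\ reductions of $R$ to $F'$.
By composition, $\Aut(F')$ acts on $P$ on the left and $H$ acts on the right.
The two actions commute. The action of $H$ is free, since $jf\approx j$
implies $f\approx\id$ when $j$ is a reduction. Therefore $Q=P/\ker(\deg)$ is
a free $\Z$-set with a commuting action of $\Aut(F')$.

By ergodicity, each $j\in P$ takes almost all of its values in one of the two
summands. If it is the second summand, then $Tj=j$. The elements of $P$ with
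values in the first summand form the single $H$-orbit of $j_0(y)=(y,0)$, and
$$T(j_0f)=(j_0f)(f^{-1}\widehat\alpha f)\qquad\mbox{for }f\in H.$$
Thus $T$ acts as translation by $1$ on one $\Z$-orbit $q_0\in Q/\Z$, and it
fixes the rest of $Q$ pointwise.

Suppose that $T=i_1i_2i_3$ for involutions $i_1,i_2,i_3$. On $Q/\Z$ their
product is the identity, so they generate there a group of order at most
four. Let $O$ be the orbit of $q_0$ under this group. The $\Z$-equivariant
permutations of the preimage of $O$ in $Q$ form the group
$\Z^O\rtimes\Sym(O)$. Since $O$ is finite, the sum of the coordinates is a
homomorphism from this group to $\Z$. It vanishes on $i_1,i_2,i_3$ and takes
the value $1$ on $T$, a contradiction. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{And} R.~D. Anderson, {\it The three conjugates theorem}, Report ZW
1963-015, Mathematisch Centrum, Amsterdam, 1963.

\bibitem{Anz} H. Anzai, {\it On an example of a measure preserving
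transformation which is not conjugate to its inverse}, Proc. Japan Acad.
{\bf 27} (1951), 517--522.

\bibitem{BM} S. Bezuglyi and K. Medynets, {\it Full groups, flip conjugacy,
and orbit equivalence of Cantor minimal systems}, Colloq. Math. {\bf 110}
(2008), 409--429.

\bibitem{Con} C.~T. Conley, {\it Canonizing relations on nonsmooth sets},
J. Symbolic Logic {\bf 78} (2013), 101--112.

\bibitem{CK} A. Connes and W. Krieger, {\it Measure space automorphisms, the
normalizers of their full groups, and approximate finiteness}, J. Funct.
Anal. {\bf 24} (1977), 336--352.

\bibitem{DJK} R. Dougherty, S. Jackson, and A.~S. Kechris, {\it The structure
of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc.
{\bf 341} (1994), 193--225.

\bibitem{Dye} H.~A. Dye, {\it On groups of measure preserving
transformations. I}, Amer. J. Math. {\bf 81} (1959), 119--159.

\bibitem{Fre} D.~H. Fremlin, {\it Measure Theory. Vol. 3: Measure Algebras},
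Torres Fremlin, Colchester, 2004.

\bibitem{FKS} J.~R. Frisch, A.~S. Kechris, and F. Shinko, {\it Lifts of Borel
actions on quotient spaces}, Israel J. Math. {\bf 251} (2022), 379--421;
arXiv:2011.01395.

\bibitem{Fur} A. Furman, {\it Outer automorphism groups of some ergodic
equivalence relations}, Comment. Math. Helv. {\bf 80} (2005), 157--196.

\bibitem{Gef} S.~L. Gefter, {\it Outer automorphism group of the ergodic
equivalence relation generated by translations of dense subgroup of compact
group on its homogeneous space}, Publ. Res. Inst. Math. Sci. {\bf 32} (1996),
517--538.

\bibitem{HKL} L.~A. Harrington, A.~S. Kechris, and A. Louveau, {\it A
Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc.
{\bf 3} (1990), 903--928.

\bibitem{Kec95} A.~S. Kechris, {\it Classical Descriptive Set Theory},
Graduate Texts in Math. 156, Springer, New York, 1995.

\bibitem{Kec10} A.~S. Kechris, {\it Global Aspects of Ergodic Group Actions},
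Math. Surveys Monogr. 160, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{KST} A.~S. Kechris, S. Solecki, and S. Todorcevic, {\it Borel
chromatic numbers}, Adv. Math. {\bf 141} (1999), 1--44.

\bibitem{Mil} B.~D. Miller, {\it Full groups, classification, and equivalence
relations}, Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem{MR} B.~D. Miller and C. Rosendal, {\it Isomorphism of Borel full
groups}, Proc. Amer. Math. Soc. {\bf 135} (2007), 517--522.

\bibitem{Min} A. Minasyan, {\it Groups with finitely many conjugacy classes
and their automorphisms}, Comment. Math. Helv. {\bf 84} (2009), 259--296.

\bibitem{Nad} M.~G. Nadkarni, {\it On the existence of a finite invariant
measure}, Proc. Indian Acad. Sci. Math. Sci. {\bf 100} (1990), 203--220.

\bibitem{Nun} E. Nunnally, {\it Dilations on invertible spaces}, Trans. Amer.
Math. Soc. {\bf 123} (1966), 437--448.

\bibitem{Pop} S. Popa, {\it Cocycle and orbit equivalence superrigidity for
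malleable actions of $w$-rigid groups}, Invent. Math. {\bf 170} (2007),
243--295.

\bibitem{PV} S. Popa and S. Vaes, {\it Strong rigidity of generalized
Bernoulli actions and computations of their symmetry groups}, Adv. Math.
{\bf 217} (2008), 833--872.

\bibitem{Ryz} V.~V. Ryzhikov, {\it Representation of transformations
preserving the Lebesgue measure in the form of a product of periodic
transformations}, Mat. Zametki {\bf 38} (1985), 860--865.

\bibitem{Tho} S. Thomas, {\it Popa superrigidity and countable Borel
equivalence relations}, Ann. Pure Appl. Logic {\bf 158} (2009), 175--189.

\end{thebibliography}

\end{document}
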